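# Holomorphic Maps from a Riemann Surface to Projective Space: When Does the Homology Inject?

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $M$ be a compact Riemann surface of genus $g$, and let
$$\iota\colon \mathrm{Hol}_k^*(M,\mathbf P^n)\hookrightarrow \mathrm{Map}_k^*(M,\mathbf P^n)$$
be the inclusion of the based holomorphic maps of degree $k$ among the continuous ones. Segal [S] proved that $\iota$ is a homology equivalence up to dimension $(k-2g)(2n-1)$. For $g=0$, the map $\iota_*$ is injective in every dimension and with any coefficients [C²M²]. In positive genus, Kallel and Milgram [KM, Theorem 15.1] proved that $\iota_*$ is rationally injective when $M$ is hyperelliptic, $k\ge 2g$ and $n>2$. They also treat elliptic curves for all $n$, and their introduction announces the bound $k\ge2g-1$. The later results of Banerjee [B] and Aumonier [A] on these spaces concern the stable range.

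In this paper we decide rational injectivity for hyperelliptic curves for every $k$ and $n$, and for all other curves when $k\ge 2g-1$. For $k\geq 2g$, injectivity turns out to characterize hyperelliptic curves.

A map to $\mathbf P^n$ is given by a line bundle and $n+1$ sections with no common zero. If common zeros are allowed, the holomorphic data form a variety stratified over the Brill–Noether loci $W^r_k$. The continuous data form a space with the homotopy type of the Jacobian, as in [A]. In §2 we resolve the locus of common zeros in both spaces at once, and obtain a map of spectral sequences which computes $\iota^*$ in all dimensions. Its target is a form of the spectral sequence [KM, 4.3] (see also [B]), and its source is a form of Vassiliev's [V]. The differentials in the source reflect the known homology of the mapping space ([K], [KM, §8]). We derive them directly in §3.

For hyperelliptic curves we follow [KM, §§13–15] in reducing to Koszul complexes for an exterior algebra modulo its symplectic form. In §§4–5 we carry this out over any field.

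**Theorem 5.2:** *Let $M$ be hyperelliptic and $n\ge2$. If $k(k-2)\cdots(k-2g+2)\ne0$ in the field $\mathbf F$, then $\iota_*$ is injective with coefficients in $\mathbf F$.*

Some condition on the characteristic is needed: for every curve and every prime $p$, injectivity mod $p$ fails for suitable $k\ge 2g$ and $n$ (Proposition 5.3).

Two rational cases need further arguments. For even $k\le 2g-2$ the space of maps can be singular, and in §6 we compute its local cohomology along the maps which factor through $\mathbf P^1$. For $n=1$ there is an extra differential, treated in §7.

In §8 we turn to the remaining curves. For these $W^{g-2}_{2g-4}$ is empty, and as a result the curve $W^{g-2}_{2g-3}$ produces cohomology classes which do not extend to the mapping space. Together these sections give the main result.

**Theorem 9.1:** *Let $g,n,k\ge1$, and take rational coefficients.*

*(a) If $M$ is hyperelliptic, then $\iota_*$ fails to be injective exactly when $n=1$ and either $k$ is even with $k\le g$, or $k$ is odd with $g<k<2g$.*

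*(b) If $M$ is not hyperelliptic and $k\ge 2g-1$, then $\iota_*$ is not injective. In dimension*
$$q_0=2n(k-2g+2)+2g-4$$
*its kernel has rank at least $\binom{k+2}{2g-1}$, with equality if $n\geq2$. The kernel vanishes below $q_0$ provided $(n,k)\ne(1,2g-1)$.*

*In particular, for any $n\ge1$ and $k\ge2g$, the map $\iota_*$ is injective if and only if $M$ is hyperelliptic.*

We do not treat non-hyperelliptic curves with $k\le 2g-2$, nor do we determine the exact set of exceptional primes.

## §1. Preliminaries on Line Bundles and Their Sections

Let $x_0$ be the base point and $X=M-x_0$. Based maps send $x_0$ to $[1:0:\dots:0]$, and we write $\mathrm{Hol}_k$ and $\mathrm{Map}_k$ for the two spaces. The choice of $x_0$ is immaterial: evaluation at $x_0$ fibres both free mapping spaces over $\mathbf P^n$, and moving $x_0$ changes it by a homotopy. Elliptic curves count as hyperelliptic. Coefficients lie in a field $\mathbf F$, and $\bar H_*$ is Borel–Moore homology.

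Identify $\mathrm{Pic}^i(M)$ with the Jacobian $J$ by $L\mapsto L(-ix_0)$. Let $\mathcal L$ be the Poincaré bundle, trivialized along $J\times x_0$. Put $W_i^r=\{L\in \mathrm{Pic}^i: h^0(L)>r\}$ and $W_i=W_i^0$. Then $W^r_i=J$ for $i\ge g+r$, and $W^r_{g+r-1}=K_M-W_{g-r-1}$. We use the following known facts. For the first three see [ACGH].

**(1.1)** (Clifford, Martens.) If $i<g+r$ and $W_i^r\neq\emptyset$, then $\dim W^r_i\le i-2r$. If $M$ is not hyperelliptic, equality holds only when $r=0$ or $i=g+r-1$.

**(1.2)** For hyperelliptic $M$ we choose $x_0$ and the double cover $\pi\colon M\to\mathbf P^1$ so that $\pi^{*}(\infty)=2x_0$. A complete special linear system of dimension $r$ is $\pi^*|\mathcal O(r)|$ plus base points. Thus $W_i^r=W_{i-2r}$ for $i<g+r$.

**(1.3)** Let $H=H_1(M)$, with symplectic basis $e_1,\dots,e_{2g}$. The Pontryagin ring $H_*(J)$ is $\Lambda H$. The class of $M$ is $\omega=\sum e_{2i-1}e_{2i}$, and that of $W_l$ is the divided power $\omega^{[l]}$. Over $\mathbf Q$ we have $\Lambda H=\bigoplus_{s+l\le g}P_s\omega^l$, where $P_s\subset\Lambda^sH$ is the primitive part. The theta class acts by
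$$\theta\cap(x\omega^l)=l(g-s-l+1)\,x\omega^{l-1},\qquad x\in P_s .$$

**(1.4)** ([Mc], [KM, §6].) Put $A_l=\bar H_*(SP^lX)$. Under addition of divisors, $A=\bigoplus A_l$ is the tensor product of $\Lambda H$ with the divided power algebra on $u=[X]$. We call $l$ the *weight*. Thus $A_1=H\oplus\mathbf Fu$.

**(1.5)** ([S], [C²M²].) For $l\ge1$, the space $\mathrm{Rat}_l(\mathbf P^n)=\mathrm{Hol}^*_l(\mathbf P^1,\mathbf P^n)$ has the rational cohomology of $S^{2n-1}$. For $n=1$ the generator is the winding number of the resultant.

Let $\Gamma$ be the space of pairs $(L,s)$, where $L\in\mathrm{Pic}^k$ and $s$ is a continuous section of $L^{\oplus(n+1)}$ with $s(x_0)=(1,0,\dots,0)$. It is an affine bundle over $J$. A *family* is a space $T$ with a map to $\Gamma$, and $T^\circ\subset T$ is the open set where $s$ has no zero.

**Lemma 1.6** (compare [A]): *The map $\Gamma^\circ\to\mathrm{Map}_k$ is a weak equivalence.*

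*Proof:* The complement of the zero section in $\mathcal O(1)^{\oplus(n+1)}\to\mathbf P^\infty$ fibres over $\mathbf P^n$ with contractible fibre. The space of based degree $k$ maps into this complement fibres over $\mathrm{Map}^*_k(M,\mathbf P^\infty)$. Its pullback along the weak equivalence $J\to\mathrm{Map}_k^*(M,\mathbf P^\infty)$ classifying $\mathcal L$ is $\Gamma^\circ$. ∎

Let $Q_i$ be the variety of such pairs with $\deg L=i$ and $s$ holomorphic, so that $Q_k^\circ=\mathrm{Hol}_k$. The stratum $Q_i^r$ where $h^0(L)=r+1$ is empty for $r<0$. For $r\ge0$ it is an affine bundle of rank $(n+1)r$ over $W^r_i-W^r_{i-1}$, so
$$\bar H_*(Q^r_i)=H_{*-2(n+1)r}(W^r_i,W^r_{i-1}).\tag{1.7}$$
The sets $Q_i^{\ge r}$ are closed. The *generic stratum* $Q_i^{i-g}$ is smooth and is defined by $H^1(L(-x_0))=0$. We write $\Sigma_i$ for its complement and $[Q_i]$ for the fundamental class of its closure. For $i=k\ge g$ its complex dimension is
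$$D=g+(n+1)(k-g).$$

Multiplication by the canonical section of a divisor gives proper maps $SP^lX\times Q_i\to Q_{i+l}$. These make $N=\bigoplus N_i$, where $N_i=\bar H_*(Q_i)$, into an $A$-module. They preserve the sets $Q^{\ge r}$, and they are isomorphisms on the affine fibres wherever $h^0$ does not jump. Hence $A$ acts on the groups (1.7) by the Pontryagin product, with $u$ acting as $\omega$.

## §2. The Spectral Sequences

Fix $t\ge\max(k,\dim_{\mathbf R}\mathrm{Hol}_k)$. Let $\mathcal M_j$ be the space of nonnegative measures on $M$ supported on at most $j$ points. Embed $M$ in a Euclidean space. The moments of order $\le2t$ then embed $\mathcal M_t$ as a closed subset of some $\mathbf R^\nu$, in which $\mathcal M_j-\mathcal M_{j-1}$ is a smooth submanifold of dimension $3j$. For a family $T$ put
$$Y_j(T)=\{(\tau,\mu)\in T\times\mathcal M_j: s_\tau\text{ vanishes on }\operatorname{supp}\mu\},\qquad Y(T)=Y_t(T),$$
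$$h^q(T)=H^{q+\nu}\big(T\times\mathbf R^\nu,\;T\times\mathbf R^\nu-Y(T)\big).$$
The functor $h^*$ is contravariant in $T$, and $h^*(T^\circ)=H^*(T^\circ)$.

Let $C_j$ be the space of $j$-element subsets $\xi\subset X$, and let $Z_j(T)\subset T\times C_j$ be the locus where $s_\tau|_\xi=0$. The closed sets $Y_j(T)$ give a natural spectral sequence converging to $h^*(T)$, whose differentials lower $j$. By the Thom isomorphism, its column $j$ is
$$H^{*+3j}_{Z_j(T)}(T\times C_j;\pm),$$
where $\pm$ is the sign system.

**Lemma 2.1:** *If $T$ is a locally compact semialgebraic family whose members have at most $t$ zeros, then $\bar H_*(Y(T)-T^\circ)=0$. Hence $\bar H_*(Y(T))\cong\bar H_*(T^\circ)$.*

*Proof:* The fibres of $Y(T)-T^\circ\to T-T^\circ$ are orthants $[0,\infty)^j$ with $j\ge1$. These have no compactly supported cohomology. ∎

*The Koszul complex.* Let $\hat C_j$ be the space of configurations in $C_j$ with positive masses, and put $\mathcal C_j=\bar H_*(\hat C_j)=H^{3j-*}(C_j;\pm)$. Let $\mathcal A_w$ be the space of pairs consisting of a divisor in $SP^wX$ and a nonnegative measure on its support. As in 2.1, $\bar H_*(\mathcal A_w)=0$ for $w>0$.

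Filter $\mathcal A_w$ by the size $j$ of the support of the measure. The strata are $SP^{w-j}X\times\hat C_j$. Addition $\mathcal A_w\times\mathcal A_{w'}\to\mathcal A_{w+w'}$ is proper and filtered. So the $E^1$-terms form a graded commutative differential algebra $(A\otimes\mathcal C,d)$, in which $d\colon\mathcal C_1\to A_1$ is an isomorphism. Define $b_i$ of degree 2 and $y$ of degree 3 by $db_i=e_i$ and $dy=u$.

Let $S_j$ be the space of homogeneous polynomials of degree $j$ in the $b_i$. If $j!$ is invertible, then
$$\mathcal C_j=S_j\oplus yS_{j-1},\quad\text{in degrees }2j\text{ and }2j+1.\tag{2.2}$$
Indeed, $\mathcal C_j$ is then the space of coinvariants of $\mathcal C_1^{\otimes j}$. The diagonals of $X^j$ contribute nothing, because exchanging two masses reverses orientation.

**Lemma 2.3:** *If $w\ne0$ in $\mathbf F$, the complex $\bigoplus_{l+j=w}A_l\otimes\mathcal C_j$ is exact.*

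*Proof:* Let $\sigma$ be the derivation which vanishes on $\mathcal C$ and has $\sigma e_i=b_i$ and $\sigma u^{[l]}=u^{[l-1]}y$. Then $d\sigma=l$ on $A_l$.

For $\eta\in\mathcal C_j$ write $d\eta=\sum a\otimes\eta_a$ with $a\in A_1$. The disjoint pairs in $\hat C_1\times\hat C_{j-1}$ form a $j$-fold cover of $\hat C_j$. On this cover $\sum\sigma(a)\times\eta_a$ restricts to the transfer of $\eta$, because the two classes have the same boundary as the first mass tends to zero, and that boundary map is an isomorphism. Pushing forward gives $\sigma d\eta=j\eta$. So the derivation $d\sigma+\sigma d$ is multiplication by $l+j$. ∎

Any $A$-module has a Koszul differential $x\otimes\eta\mapsto\pm x\cdot d\eta$. For the modules $H_*(J)$ and (1.7) we denote it by $\partial$.

**Proposition 2.4:** *Let $k\ge g$. There are spectral sequences converging to $h^{2D-*}(\Gamma)$ and $\bar H_*(\mathrm{Hol}_k)$, whose $E^1$-terms $(E,d)$ and $(K,d)$ have columns*
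$$E_j=H_{*-2(n+1)r}(J)\otimes\mathcal C_j,\qquad K_j=N_i\otimes\mathcal C_j\qquad(j\le t,\ \ i=k-j,\ \ r=i-g).$$
*The differential of $K$ is the Koszul differential of $N$. There is a map $\rho\colon E\to K$ of spectral sequences with the following properties.*

*(a) On the abutments, $\rho$ is restriction to $\mathrm{Hol}_k$ followed by cap product with $[Q_k]$.*

*(b) The composite $\bar\rho\colon E_j\to K_j\to\bar H_*(Q_i^r)\otimes\mathcal C_j$ is induced by $H_*(J)\to H_*(J,W^r_{i-1})$ when $r\geq0$.*

*Proof:* Since $Z_j(\Gamma)$ is an affine subbundle of complex codimension $(n+1)j$ over $J\times C_j$, the Thom isomorphism identifies column $j$ with $H^*(J\times C_j;\pm)$. We take $L(-\xi)$ as the coordinate on $J$ and apply Poincaré duality. This gives $E_j$.

The second spectral sequence is that of $\bar H_*(Y(Q_k))$, and its abutment is given by 2.1. Division by the canonical section of $\xi$ identifies $Z_j(Q_k)$ with $Q_i\times C_j$. The proper filtered map $Q_i\times\mathcal A_j\to Y(Q_k)$ is a homeomorphism on the $j$-th strata, which gives the differential.

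Define $\rho$ by restriction to $Q_k$ and cap product with $[Q_k]\times[\mathbf R^\nu]$. On column $j$ this is cap product with $[Q_k]\times[C_j]$. Where $H^1(L(-\xi-x_0))=0$, the variety $Q_k$ is smooth and evaluation at $\xi$ is a submersion. There the Thom class is dual to the fundamental class of $Q_i^r\times C_j$, which proves (b). ∎

We call the image of an element of $K_j$ in $\bar H_*(Q^{i-g}_i)\otimes\mathcal C_j$ its *generic part*. Note that $\partial$ is not the differential of $E$.

**Corollary 2.5:** *The map $\bar\rho$ is injective on $H_b(J)\otimes\mathcal C_j$ for $b= 2(g-r)-1$, and bijective for larger $b$. Over $\mathbf Q$ it is therefore injective in total degree $2k+2(n-1)r$, and bijective in higher degrees.*

*Proof:* We have $\dim W^r_{i-1}\le g-r-1$, and for $r<0$ the groups in question are zero. The second statement follows from (2.2). ∎

## §3. The Differentials for the Mapping Space

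**Lemma 3.1:** *If $n\ge2$, all differentials in the spectral sequence of $\Gamma$ vanish.*

*Proof:* We first show that, in any degree, $\mathcal L^{\oplus(n+1)}$ has a nowhere zero continuous section $\sigma$ on $J\times M$ with the prescribed value at $x_0$. Pinch $M$ to a wedge of tori $T_1,\dots,T_g$, and write $J=J_1\times\dots\times J_g$ correspondingly, as real tori. The class $c_1(\mathcal L)$ comes from $J\times\bigvee T_a$. On $J\times T_a$ it comes from the four-dimensional pair $(J_a\times T_a,J_a\times x_0)$. By cellular approximation $\mathcal L$ is therefore pulled back from $\mathbf P^2$, relative to $J\times x_0$. This gives $\sigma$.

Fix $j$. Let $T$ be the space of triples $(L,\xi,v)$, where $L\in\mathrm{Pic}^{k-j}$, $\xi\in C_j$, and $v$ is a continuous section of $\sigma_L^\perp\otimes\mathcal O(\xi)$ vanishing at $x_0$. Map $T$ to $\Gamma$ by $(L(\xi),\,1_\xi\sigma_L+v)$. The zeros of this section are the points of $\xi$ at which $v$ vanishes.

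So $Z_j(T)$ consists of the $(L,\xi,v,\xi')$ with $\xi'=\xi$ and $v|_\xi=0$. It is cut out transversally and is a vector bundle over $J\times C_j$. Thus restriction from $\Gamma$ to $T$ is an isomorphism on column $j$. The spectral sequence of $T$ has no higher columns, so no differential for $\Gamma$ can hit column $j$. ∎

**Lemma 3.2:** *Let $n=1$ and $\mathbf F=\mathbf Q$. For $x\in H_*(J)$ and $\varphi\in S_j$ we have*
$$d(x\otimes\varphi)=0,\qquad d(x\otimes y\varphi)=\pm2(\theta\cap x)\otimes\varphi,$$
*and every cycle in $E$ is a permanent cycle.*

*Proof:* Addition in $\mathbf R^\nu$ restricts to proper maps $\mathcal M_j\times\mathcal M_{j'}\to\mathcal M_{j+j'}$ for $j+j'\le t$. Cup product over $\Gamma$, followed by integration along the fibres of addition, makes the spectral sequence multiplicative in this range.

For the moment use $L$ as the coordinate on $J$. Thom classes multiply, so the product on $E$ is that of $H^*(J)\otimes\mathcal C$. On column 1, $d$ forgets supports and integrates over $M$. It thus sends $x\in H^{\le1}(M)=H^*(X)$ to $\int_Mc_1(\mathcal L)^2x$. Since $c_1(\mathcal L)^2$ is $-2\theta$ times the class of a point of $M$ [ACGH, VIII.2], we get $dy=\pm2\theta$ and $db_i=0$.

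The formulas follow. They show that the cycles are spanned by products of cycles from columns 0 and 1, and these are permanent.

Finally, changing the coordinate to $L(-\xi)$ only adds terms of higher degree in $H^*(C_j;\pm)$. By (2.2) it is the identity on $H^*(J)\otimes S_j$ and on the quotient by this subspace. So the formulas are unchanged. ∎

**Lemma 3.3:** *For every $k$, the groups $h^*(\Gamma)$ and $H^*(\mathrm{Map}_k)$ have the same image in $H^*(\mathrm{Hol}_k)$.*

*Proof:* The variety $Q_k$ is closed in the vector bundle $T_0\to J$ with fibres $H^0(L(2gx_0))^{n+1}$. By the semialgebraic Tietze theorem, $Q_k\to\Gamma$ extends over $J$ to a semialgebraic family $T_0\to\Gamma$.

Choose a finite-dimensional space $V$ of semialgebraic sections of $\mathcal L^{\oplus(n+1)}$, vanishing along $J\times x_0$, which for each $L$ take arbitrary values at any $t+1$ points of $X$. Addition makes the oriented manifold $T=T_0\times V$ a family. Restriction from $\Gamma$ to $T$ is an isomorphism on each column. Hence
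$$h^q(\Gamma)\cong h^q(T)\cong\bar H_{\dim T-q}(Y(T)).$$

The set $\Delta$ of members with more than $t$ zeros is the image of $Z_{t+1}(T)$, which has dimension $\dim T-2n(t+1)$. A point of $Y(T)$ over $\Delta$ is given by a point of $Z_{t+1}(T)$ and at most $t$ masses. Over $\overline\Delta-\Delta$ the fibres of $Y(T)$ have dimension at most $t$. So the part of $Y(T)$ over $\overline\Delta$ has dimension at most $\dim T-t-2$.

Applying 2.1 to $T-\overline\Delta$, we find that $h^q(T)\to H^q(T^\circ)$ is onto for $q\le t$. The restriction $\iota^*$ factors through $H^q(T^\circ)$, and the lemma follows. ∎

Call $\mathrm{Hol}_k$ *regular* if it is nonsingular and lies in the closure of the generic stratum. This always holds for $k\ge2g-1$. In the regular case, cap product with $[Q_k]$ is Poincaré duality.

**Corollary 3.4:** *Suppose $k\geq g$ and $\mathrm{Hol}_k$ is regular, and that $n\ge2$ or $\mathbf F=\mathbf Q$.*

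*(a) If $H(E)\to H(K)$ is onto in degree $a$, then $\iota_*$ is injective in dimension $2D-a$.*

*(b) Let $\mathcal V\subset K_j$ be a space of permanent cycles of degree $a$. Suppose that*

1. *$\mathcal V\cap\rho(E)=0$;*
2. *$\rho$ is injective in degree $a$ on the columns beyond $j$;*
3. *every $\beta$ of degree $a+1$ in a column beyond $j$ with $d\beta\in\rho(E)+\mathcal V$ lies in $\rho(E)$.*

*Then $\ker\iota_*$ has rank at least $\dim\mathcal V$ in dimension $2D-a$.*

*Proof:* (a) All cycles of $E$ are permanent, so $\rho$ is onto on $E^\infty$ in degree $a$.

(b) Consider the spectral sequence of the filtered mapping cone of $\rho$. By 1, $\mathcal V$ injects into its $E^1$-term. By 2, the degree $a+1$ part of the columns beyond $j$ is $K/\rho(E)$. By 3, $d^1$ is injective on this part and its image meets $\mathcal V$ trivially. So $\mathcal V$ injects into $E^\infty$ of the cone. The classes it represents are therefore independent modulo the image of $h^*(\Gamma)$. Now apply 3.3. ∎

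## §4. Symmetric Products of Hyperelliptic Curves

In this section $M$ is hyperelliptic. Let $U_l\subset SP^lX$ be the open set of divisors containing no fibre of $\pi$. Counting fibres stratifies $SP^lX$ by the spaces $U_{l-2e}\times SP^e\mathbf C$. The fibres form a line in $SP^2X$ of class $-\omega\in A_2$ [KM, §13]. Since $A$ is torsion free over $\mathbf Z$, the class of $SP^e\mathbf C$ is $\pm\omega^{[e]}$.

Let $\mathcal J\subset A$ be the ideal generated by the $\omega^{[e]}$ with $e\ge1$, and put $B=A/\mathcal J$. Over $\mathbf Q$ the next two results go back to [KM, §13]; see also [N]. For the integral algebra, compare [FM].

**Lemma 4.1:** *For $l\le g+1$ we have $\bar H_*(U_l)=B_l$. In these weights the stratification filters $A$ by ideals with successive quotients $B\omega^{[e]}\cong B$, $e\ge0$.*

*Proof:* We claim that $\Lambda H/(\omega^{[e]}:e\ge1)$ has dimension at most $\binom{2g}s-\binom{2g}{s-2}$ in degree $s\le g+1$.

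For $s=g+1$ the bound is zero. Put $x_i=e_{2i-1}e_{2i}$. The relations say that $\prod(1+x_i\tau)=1$ for an indeterminate $\tau$. Hence, for any set of indices $I$,
$$\prod_{i\in I}(1+x_i\tau)=\prod_{i\notin I}(1-x_i\tau).$$
A monomial of degree $g+1$ has the form $\mu\prod_{i\in I}x_i$, where $\mu$ uses one generator from each of $g+1-2|I|$ further pairs. Only $|I|-1$ pairs remain. Multiplying the identity by $\mu$ and comparing coefficients of $\tau^{|I|}$ shows that the monomial vanishes.

For $s\le g$, filter by the powers of the ideal $(e_{2g-1},e_{2g})$. The associated graded algebra is a quotient of the genus $g-1$ algebra tensored with $\Lambda(e_{2g-1},e_{2g})$. The claim follows by induction on $g$.

The claim gives $\dim\mathcal J_l\ge\dim A_{l-2}$. Also $\mathcal J_l$ lies in the image of $\bar H_*(SP^lX-U_l)$. By induction on $l$,
$$\dim\mathcal J_l\le\dim\bar H_*(SP^lX-U_l)\le\sum_{e\ge1}\dim\bar H_*(U_{l-2e})=\dim A_{l-2}.$$
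So equality holds throughout, and $\bar H_*(SP^lX-U_l)$ maps isomorphically onto $\mathcal J_l$. All boundary maps of the stratification therefore vanish. ∎

**Corollary 4.2:** *The group $H_*(W_l)$ injects into $H_*(J)$. Its image $F_l$ satisfies $F_l/F_{l-1}=B_l$ for $l\le g$. Over $\mathbf Q$, $F_l=\bigoplus_{s+e\le l}P_s\omega^e$.*

*Proof:* By (1.2), $U_l\cong W_l-W_{l-1}$ for $l\le g$. The surjection $H_*(SP^lM)\to A_l\to B_l$ factors through $H_*(W_l)$. So the exact sequence of the pair $(W_l,W_{l-1})$ breaks into short exact sequences, and $F_l$ is the image of $H_*(SP^lM)$. ∎

We set $F_l=0$ for $l<0$ and $F_l=H_*(J)$ for $l\ge g$. Put
$$\chi=\sum_i(e_{2i-1}\otimes b_{2i}-e_{2i}\otimes b_{2i-1})\in A_1\otimes S_1,\qquad d\chi=\pm2\omega .$$

**Lemma 4.3:** *Let $l<g$.*

*(a) The complex $B\otimes\mathcal C$ is exact at $B_l\otimes\mathcal C_j$ if $w,w-2,\dots,w-2l$ are nonzero in $\mathbf F$, where $w=l+j$.*

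*(b) Over $\mathbf Q$, its homology in the range $l<g$ has basis $1$ and (if $g\geq2$) $\chi$. The homology of the subcomplex $B\otimes S$ at $B_l$ is spanned by $u^l$ and (if $l\geq1$) $u^{l-1}\chi$.*

*Proof:* (a) By 2.3, the homology at $B_l\otimes\mathcal C_j$ embeds in that of $\mathcal J\otimes\mathcal C$ at $\mathcal J_{l+1}\otimes\mathcal C_{j-1}$. This involves $\mathcal J$ only in weights $\le g+1$. By 4.1 it is bounded by the homology at the terms $B_{l+1-2e}\otimes\mathcal C_{j-1}$ with $e\ge1$, which vanishes by induction on $l$.

(b) Over $\mathbf Q$, the sequence $0\to A\xrightarrow{\omega}A\to B\to0$ is exact in weights $\le g+1$. The homology of $A\otimes\mathcal C$ is $\mathbf Q$, and that of $A\otimes S$ is $\mathbf Q[u]$. Apply the long exact sequence. ∎

## §5. The Decomposition for Hyperelliptic Curves, and Field Coefficients

Let $M$ be hyperelliptic and $k\ge g$. Let $V_r\cong\mathbf C^{(n+1)r}$ be the subvariety of $Q_{2r}$ consisting of the sections pulled back from $\mathcal O_{\mathbf P^1}(r)$, and let $v_r\in N_{2r}$ be its class. We have $\omega v_r=0$, since this class is carried by a proper subvariety of the affine space $V_{r+1}$. So $v_r$ and $\chi v_r$ are Koszul cycles.

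Let $K'\subset K$ be the subcomplex generated by the images of the groups $\bar H_*(\Sigma_i)\otimes\mathcal C_j$. Define $I\subset E$ by
$$I_j=F_{m-1}\otimes\mathcal C_j+\partial(F_{m-1}\otimes\mathcal C_{j+1}),\qquad m=2g-k+j.$$

**Proposition 5.1:** *(a) The map $\rho$ induces an isomorphism of complexes $E/I\cong K/K'$.*

*(b) If $k(k-2)\cdots(k-2g+2)\ne0$ in $\mathbf F$, then $K'$ is acyclic.*

*(c) If $\mathbf F=\mathbf Q$ and $k=2\kappa\le2g-2$, then $H(K')$ has basis $z_0=v_\kappa$, $z_1=\chi v_{\kappa-1}$.*

*Proof:* For $i<g+r$ we have $Q_i^r\cong U_{i-2r}\times V_r$. Its homology $B_{i-2r}$ lifts to the classes $A_{i-2r}v_r$ on $Q_i^{\ge r}$. The homology of the generic stratum is $H_*(J)/F_{m-1}$ by 4.2, and it lifts to $H^*(J)\cap[Q_i]$. So the groups $\bar H_*(Q_i^{\ge r})$ filter $N_i$, with these quotients.

By 2.4, the generic parts of the elements of $K'_j$ form the subspace $\partial(B_{m-1}\otimes\mathcal C_{j+1})$ of $(H_*(J)/F_{m-1})\otimes\mathcal C_j$. This gives (a).

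Filter $K'$ by $r$. For $0\le r<g$ the graded piece is
$$B_0\otimes\mathcal C_{k-2r}\to B_1\otimes\mathcal C_{k-2r-1}\to\dots\to B_{g-r-1}\otimes\mathcal C_{k-g-r+1},$$
followed by the image of the last term in $B_{g-r}\otimes\mathcal C_{k-g-r}$. The other graded pieces are zero. Now (b) and (c) follow from 4.3. ∎

**Theorem 5.2:** *Let $M$ be hyperelliptic and $n\ge2$. If $k(k-2)\cdots(k-2g+2)\ne0$ in $\mathbf F$, then $\iota_*$ is injective with coefficients in $\mathbf F$.*

*Proof:* The hypothesis forces $k$ to be odd or at least $2g-1$. By (1.2), every base point free bundle of degree $k$ is then nonspecial. So $\mathrm{Hol}_k$ is empty if $k<g$, and otherwise it lies in the generic stratum. By 3.1 and 5.1, $H(E)=E$ maps onto $H(K)=E/I$. Apply 3.4(a). ∎

The following shows that every prime is exceptional for some $k$.

**Proposition 5.3:** *Let $M$ be any curve of genus $g\ge1$ and let $p$ be a prime. If $k=2g-2+p$ and $n>p$, then $\iota_*$ is not injective mod $p$.*

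*Proof:* The spectral sequence of $\mathcal A_p$ converges to zero, so $u^{[p]}$ is hit by an element of degree $2p+1$. In a column $s<p$, the elements of this degree form $u^{[p-s]}\otimes yS_{s-1}$. On these $d^1$ is zero for $s=1$ and injective for $s>1$. Hence some nonzero $\eta\in\mathcal C_p$ of degree $2p+1$ survives to $E^p$.

Let $v$ be the class of the affine space $\Sigma_{2g-2}$. Then $v\otimes\eta\in K_p$ has degree $a=2(n+1)(g-1)+2p+1$. The map $\Sigma_{2g-2}\times\mathcal A_p\to Y(Q_k)$ shows that $d^1,\dots,d^{p-1}$ vanish on it. So does $d^p$, since $N_k$ is zero below degree $2(n+1)(k-g)$.

The group $\mathcal C_j$ vanishes above degree $3j$. For $j\ge p$ we have $r\le g-2$, so by 2.5 the kernel of $\bar\rho$ lies in degrees at most
$$2(g-r-1)+2(n+1)r+3j\le a-2n+p-1,$$
and the cokernel in degrees at most one greater. Thus $\bar\rho$ is bijective in degrees $\ge a$. In particular $v\otimes\eta$ is nonzero and is not in $\rho(E)$.

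For $j>p$, (1.1) shows that $\bar H_*(\Sigma_i)\otimes\mathcal C_j$ vanishes above degree $3k+2(n-2)(g-2)\le a$. So $\rho$ is onto in degree $a+1$ in these columns, and 3.4(b) applies. ∎

## §6. Maps Which Factor Through the Line

Let $M$ be hyperelliptic, $\mathbf F=\mathbf Q$, $n\ge2$ and $k=2\kappa\le2g-2$. The maps which factor through $\pi$ form the fibre $Z=V_\kappa^\circ\cong\mathrm{Rat}_\kappa(\mathbf P^n)$ of $\mathrm{Hol}_k$ over $L_0=\pi^*\mathcal O(\kappa)$. By (1.2), $\mathrm{Hol}_k-Z$ lies in the generic stratum.

For the next two lemmas assume $c=k-g>0$. Let $\mathcal Q(\kappa,c)$ be the variety of tuples of polynomials $(f,\psi,s_1,\dots,s_n)$ such that

- $f$ is monic of degree $\kappa$, and the others have degree $<\kappa$;
- each remainder $s_i\psi \bmod f$ has degree $<c$.

The locus $\psi=0$ is $V_\kappa$. Compare [BD] for the geometry of the Brill–Noether loci underlying the following model.

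**Lemma 6.1:** *A neighbourhood of $V_\kappa$ in $Q_k$ is isomorphic to a neighbourhood of $V_\kappa$ in $\mathcal Q(\kappa,c)$. Under this isomorphism $L$ is a holomorphic function of $(f,\psi)$, equal to $L_0$ exactly when $\psi=0$.*

*Proof:* We have $\pi_*L_0=\mathcal O(\kappa)\oplus\mathcal O(\kappa-g-1)$, so $H^1((\pi_*L_0)^\vee(\kappa-1))=0$. Hence the first projection extends, for $L$ near $L_0$, to a holomorphic family of surjections $\pi_*L\to\mathcal O(\kappa)$ which agree at $\infty$ with evaluation at $x_0$.

The kernels are $\mathcal O(\kappa-g-1)$, and we obtain extension classes $\phi(L)\in H^1(\mathcal O(-g-1))$. The Kodaira–Spencer map of the family $\pi_*L$ is induced by the action of $\pi_*\mathcal O_M=\mathcal O\oplus\mathcal O(-g-1)$. So the derivative of $\phi$ at $L_0$ is the isomorphism $H^1(\mathcal O_M)\cong H^1(\mathcal O(-g-1))$, and $\phi$ is a local coordinate on $J$.

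Regard $\phi$ as a linear form on the polynomials of degree $<g$. The cohomology sequence identifies $H^0(L)$ with the polynomials $s$ of degree $\le\kappa$ such that $\phi(z^as)=0$ for $0\le a<g-\kappa$. The base point condition says that $s_0=f$ is monic of degree $\kappa$ and that the other $s_i$ have smaller degree.

The equations for $f$ say that $\phi$ factors through $\mathbf C[z]/(f)$. So $\phi(h)=\sum\mathrm{Res}\,(h\psi\,dz/f)$ for a unique $\psi$ of degree $<\kappa$. The equations for $s_i$ then say that $s_i\psi\bmod f$ has degree less than $\kappa-(g-\kappa)=c$. ∎

Let $\mathcal N\subset\mathcal Q(\kappa,c)$ be the open set where $f,s_1,\dots,s_n$ have no common root. Scaling $\psi$ deforms $\mathcal N$ onto $Z$. By 6.1 and excision, $H_Z^*(\mathrm{Hol}_k)=H^*_Z(\mathcal N)$.

**Lemma 6.2:** $\dim H^*(\mathcal N-Z)\le4$.

*Proof:* Put $e=\deg\gcd(f,\psi)$. The fibre of $\mathcal Q(\kappa,c)$ over $(f,\psi)$ is a vector space of dimension $n\max(c,e)$. If $e\ge c$, then $f$ divides every $s_i\psi$, which on $\mathcal N$ forces $\psi=0$. So $\mathcal N-Z$ is open in a vector bundle over $G_\kappa=\{(f,\psi):e<c\}$. It is smooth, and it suffices to bound its Borel–Moore homology.

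We first note that $\dim H^*(G_l)=2$ for $l\ge c$. The strata of $\mathbf C^{2l}$ with fixed $e$ are $\mathbf C^e\times\mathrm{Rat}_{l-e}(\mathbf P^1)$. By (1.5) they carry one Borel–Moore class in each degree from $2l$ to $4l$. All but the top class must cancel, necessarily in adjacent pairs. So two classes remain in $G_l$.

Now apply §2 in genus zero, where $\mathcal C_j=0$ for $j\ge2$. Dividing out the common roots gives
$$Z_j(\mathcal Q(\kappa,c))\cong\mathcal Q(\kappa-j,c-j)\times\mathbf C^j\times C_j(\mathbf C).$$
So the columns $j\ge2$ vanish for $\mathcal Q(\kappa,c)$. They vanish for $V_\kappa$ too, and hence for $\mathcal Q'=\mathcal Q(\kappa,c)-V_\kappa$. Thus $\bar H_*(\mathcal N-Z)$ is the homology of the cone of the proper pushforward along $\mathcal Z=Z_1(\mathcal Q')\to\mathcal Q'$.

On $\mathcal Z$ write $f=(z-x)f'$ and $\psi=\psi'+af'$ with $\deg\psi'<\kappa-1$. Put $e'=\deg\gcd(f',\psi')$, so that $e'\le e$. The fibre of $\mathcal Z$ over $(f',\psi',x,a)$ has dimension $n\max(c-1,e')$.

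We claim that the map of closed subsets $\{e'\ge c\}\to\{e\ge c\}$ is an isomorphism on $\bar H_*$. Filter the source by $e'$ and the target by $e$, and consider the level $e'=e=\kappa-l\geq c$. The fibres have equal dimension, so we need only compare the bases. Remove the common factor $\mathbf C^e$, which records the greatest common divisor. For $l=1$ the map is then a homeomorphism.

For $l\ge2$ the source is $\mathrm{Rat}_{l-1}(\mathbf P^1)\times\mathbf C^2$. The map restricts a class to the open subset of functions in $\mathrm{Rat}_l(\mathbf P^1)$ with a chosen pole $x$, and then takes the trace over the choice of pole. It sends $1$ to $l$. The resultant on the source is the product of the values of the numerator at the poles other than $x$. Its norm is the $(l-1)$-st power of the resultant on the target. The claim now follows from (1.5).

The open complements $\{e'<c\}$ and $\{e<c\}$ are vector bundles over $G_{\kappa-1}\times\mathbf C^2$ and $G_\kappa$. Since $c\le\kappa-1$, each has two-dimensional homology. ∎

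**Theorem 6.3:** *If $M$ is hyperelliptic, $n\ge2$ and $k=2\kappa\le2g-2$, then $\iota_*$ is rationally injective.*

*Proof:* Fix $f$ with distinct roots away from the branch points, and consider the family $\mathbf C^n\subset V_\kappa$ in which $s_1,\dots,s_n$ are constants. Only the origin has zeros, and $Z_1(\mathbf C^n)$ consists of $k$ transverse points. So the class $\hat y\in H^{2n-1}(\mathrm{Map}_k)$ represented by $1\otimes y\in H^0(J)\otimes\mathcal C_1$ takes the value $\pm k$ on the unit sphere $S^{2n-1}\subset\mathbf C^n$. If $k\le g$, then $\mathrm{Hol}_k=Z$, and we are done by (1.5).

Let $k>g$. The cycles $z_0$ and $z_1$ of 5.1(c) come from permanent cycles for $V_\kappa$. Indeed, $z_1$ is the class of $Z_1(V_\kappa)$ up to sign, because the graph of the involution in $X\times X$ has class $\pm\chi$. By 3.1 and 5.1, $H(K)$ is spanned by $\rho(E)$, $z_0$ and $z_1$. So $\bar H_*(\mathrm{Hol}_k)$ is spanned by the images of $h^*(\Gamma)$ and $\bar H_*(Z)$.

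Cap a class in $H^*(\mathrm{Hol}_k)$ with $[Q_k]$ and restrict to the manifold $\mathrm{Hol}_k-Z$. We see that it agrees there with a class from $\mathrm{Map}_k$. It remains to show that the image of $H^*_Z(\mathrm{Hol}_k)$ comes from $\mathrm{Map}_k$.

Let $\psi$ range over a small ball $\Delta$ in the polynomials of degree $<c$. This extends our sphere to a family $S^{2n-1}\times\Delta$ in both $\mathcal N$ and $\mathrm{Hol}_k$. So the sphere can be pushed off $Z$, and $H^*(\mathcal N)\to H^*(\mathcal N-Z)$ is injective. By 6.2, $\dim H^*_Z(\mathrm{Hol}_k)\le2$.

A bundle of degree $k$ in $W_{g-c}$ is $\pi^*\mathcal O(c)$ twisted by an effective divisor of degree $g-c>0$. If the bundle is nonspecial, this divisor is a base locus. So the preimage of $W_{g-c}$ in $\mathrm{Hol}_k$ is $Z$, and the class of $W_{g-c}$ pulls back to a class $\Theta\in H_Z^{2c}(\mathrm{Hol}_k)$.

The $c$-dimensional ball $\Delta$ meets $W_{g-c}$ only at its centre, and hence with positive multiplicity. Therefore $\Theta$ and $\Theta\hat y$ are nonzero on $S^{2n-1}\times(\Delta,\Delta-0)$, and they form a basis of $H^*_Z(\mathrm{Hol}_k)$. Their images in $H^*(\mathrm{Hol}_k)$ are multiples of $\theta^c$ and $\theta^c\hat y$, which come from $\mathrm{Map}_k$. ∎

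## §7. Meromorphic Functions on Hyperelliptic Curves

Let $M$ be hyperelliptic, $\mathbf F=\mathbf Q$, $n=1$ and $c=k-g$.

**Lemma 7.1:** *The cokernel of $H(E)\to H(E/I)$ is zero if $k\ge2g$. It has dimension at most $\min(c,2)$ if $g<k<2g$.*

*Proof:* Let $x=x'+yx''\in E_{j+1}$ satisfy $dx\in I_j$, where $x'$ and $x''$ are free of $y$. We ask when $x\in I+\ker d$. Put $m=2g-k+j$. If $m\ge g$, then $I_{j+1}=E_{j+1}$. So assume $m<g$, and set
$$I'_j=F_{m-1}\otimes S_j+\partial(F_{m-1}\otimes S_{j+1}).$$

By (1.3), the operator $z\mapsto\theta\cap(\omega z)$ is a nonzero scalar on each summand $P_s\omega^e$ of $F_m$. The image of $I'_j$ in $B_m\otimes S_j$ is graded by the exponent of $u$. So this operator is an automorphism of $I'_j$.

Suppose $\theta\cap x''\in I'_j$. Then $\theta\cap x''=\theta\cap(\omega z)$ for some $z\in I'_j$. Write $z=z'+\partial z''$ as in the definition of $I'_j$. Since $\partial(y\omega z'')=\pm y\omega\,\partial z''\pm\omega^2z''$, the element $y\omega z$ lies in $I_{j+1}$ modulo terms free of $y$. Hence $x\in I+\ker d$.

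It remains to compare $I_j'$ with the space of all elements of $I_j$ free of $y$. Modulo $I'_j$, such an element is $u\beta$ with $\beta\in B_{m-1}\otimes S_j$ a cycle, and it vanishes if $\beta$ is a boundary. By 4.3(b), the homology here is zero unless $j\le1$ and $j\le m-1$, and then it is one-dimensional. The inequality $j\le m-1$ means $k<2g$, and our assumption $m<g$ means $j<c$. ∎

**Theorem 7.2:** *For $M$ hyperelliptic and $n=1$, the map $\iota_*$ fails to be rationally injective exactly when $k$ is even with $k\le g$, or $k$ is odd with $g<k<2g$.*

*Proof:* For $k\ge2g$, combine 5.1, 7.1 and 3.4(a).

For odd $k\le g$, the space $\mathrm{Hol}_k$ is empty. For even $k\le g$, it is $\mathrm{Rat}_{k/2}(\mathbf P^1)$, which has $H^1\ne0$ and maps to a point of $J$. But $h^1(\Gamma)=H^1(J)$ by 3.2, so $\iota^*$ is not onto by 3.3.

Now let $g<k<2g$. For $i=k$ or $k-1$, counting equations shows that every component of $Q_i$ has dimension at least $2i-g$, while $\dim\Sigma_i\le i$. So $Q_k$ is irreducible and $Q_{k-1}$ has pure dimension $2(k-1)-g$. Also $\mathrm{Hol}_k$ is smooth, since $H^1(L^2(-x_0))=0$. Thus $\mathrm{Hol}_k$ is regular.

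The zero locus $Z_1(Q_k)=Q_{k-1}\times X$ has the expected dimension. So on column 1, $\rho$ is cap product with a positive combination of all its components.

The preimage of $W_{2g-i}$ in $Q_i$ is the union of the images of $SP^{i-2r}X\times V_r$, for $i-g\le r\le i/2$. Each has dimension $i$, so the intersection with $W_{2g-i}$ is proper and all multiplicities are positive [F, Proposition 7.1]. Let $\zeta\in H^1(J)\otimes S_1$ correspond to $\chi$ under $\alpha\mapsto\alpha\cap\omega$. Since $\alpha\cap u^{[l]}v_r=(\alpha\cap\omega)u^{[l-1]}v_r$, we obtain
$$\rho(\theta^c)=\sum_{r\ge c}\lambda_r\,u^{[k-2r]}v_r,\qquad \rho(\theta^{c-1}\zeta)=\pm\sum_{r\ge c-1}\lambda'_r\,u^{[k-2-2r]}\chi v_r,\tag{7.3}$$
with all $\lambda_r,\lambda'_r>0$. Terms containing a positive power of $u=dy$ are boundaries.

Suppose $k$ is even. By (7.3), $z_0$ and $z_1$ are homologous in $K$ to multiples of $\rho(\theta^c)$ and $\rho(\theta^{c-1}\zeta)$. In $E$ the first of these elements is a boundary. The second is a cycle, and is a boundary if $c\ge2$. Consider the exact sequence
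$$H(K')\to H(K)\to H(E/I)\xrightarrow{\ \delta\ }H(K').$$
The image of the first map lies in the image of $H(E)$, and $\delta$ has rank at least $\min(c,2)$. By 7.1, $\ker\delta$ is exactly the image of $H(E)$. So $H(E)\to H(K)$ is onto, and $\iota_*$ is injective.

Suppose $k$ is odd. By (7.3), $\rho(\theta^c)=d\beta$ for a nonzero $\beta\in\bar H_*(\Sigma_{k-1})\otimes y$ of degree $2k+1$. Choose $\alpha\in E_1$ with $d\alpha=\theta^c$. Then $\beta-\rho(\alpha)$ is a cycle in column 1, and so is permanent.

By 2.5, $\bar\rho$ is bijective in degrees above $2k$, so this cycle is not in $\rho(E)$. The groups $\bar H_*(\Sigma_i)\otimes\mathcal C_j$ vanish above degree $2k+1$, so $\rho$ is onto in degree $2k+2$. By 3.4(b), $\iota_*$ is not injective. ∎

## §8. Curves Which Are Not Hyperelliptic

Let $M$ be non-hyperelliptic, so that $g\ge3$. Let $\mathbf F=\mathbf Q$ and $k\ge2g-1$. Put
$$j_0=k-2g+3,\qquad a_0=2k+2(n-1)(g-2)=2D-q_0 .$$
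For $0\le i\le2g-2$, let $w_i$ be the fundamental class of the closure of $Q_i^r$, where $r=\max(0,i-g+1)$. This is an irreducible subvariety of $\Sigma_i$. We record three facts, with $j=k-i$ as always.

**(8.1)** If $i\le2g-2$ or $n=1$, then $\bar\rho$ is injective in degree $a_0$ and bijective above it. If $i\ge2g-1$, then $\Sigma_i$ is empty and $\rho$ is onto.

This follows from 2.4(b) and 2.5.

**(8.2)** If $n=1$, the only elements of $\bar H_*(\Sigma_i)\otimes\mathcal C_j$ of degree above $a_0$ are the $w_i\otimes y\varphi$ with $\varphi\in S_{j-1}$. If $n\ge2$, the same holds for $i=2g-3$, and for $i\le2g-4$ there are no nonzero elements of degree $\ge a_0$.

Indeed, (1.1) gives $\dim Q_i^r\le i+(n-1)r$ for the strata of $\Sigma_i$, with equality only for the stratum defining $w_i$. It also gives $r\le g-3$ when $i\le2g-4$.

**(8.3)** Let $g-1\le i\le2g-2$ and $l=2g-2-i$. The generic part of $d(w_i\otimes\eta)$ is the image of $\partial(\omega^{[l]}\otimes\eta)$ in $H_*(J,K_M-W_l)\otimes\mathcal C_{j-1}$. It is nonzero if $\eta\ne0$.

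For the last assertion, note that only $H_{2l+1}(J)$ and $H_{2l+2}(J)$ occur, and these inject into the relative group. Moreover, multiplication by $\omega^l$ is injective on $H\oplus\mathbf Q\omega$, since $l<g$.

*The new classes.* Since $W^{g-2}_{2g-4}$ is empty, $\Sigma_{2g-3}$ is an affine bundle over the compact curve $K_M-W_1$. Its homology is a shift of $\mathbf Q\oplus H\oplus\mathbf Q\omega\subset H_*(J)$. For $\varphi\in S_{j_0}$, let $\gamma(\varphi)\in K_{j_0}$ be the image of
$$\partial(1\otimes y\varphi)=\omega\otimes\varphi\pm y\,\partial\varphi\ \in\ \bar H_*(\Sigma_{2g-3})\otimes\mathcal C_{j_0}.$$
It has degree $a_0$, and its generic part is zero. By (8.1), $\bar\rho$ is onto in degree $a_0+1$, so the boundary map from the generic stratum vanishes there. Hence $\gamma$ is injective, and its image $\mathcal V$ has dimension
$$\dim S_{j_0}=\binom{k+2}{2g-1}.$$

**Lemma 8.4:** *The elements of $\mathcal V$ are permanent cycles.*

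*Proof:* The generic part of $d\gamma(\varphi)$ vanishes because $\partial^2=0$. So $d\gamma(\varphi)$ comes from $\bar H_*(\Sigma_{2g-2})\otimes\mathcal C_{j_0-1}$. This group is zero below degree $a_0+2(n-1)$, so $d\gamma(\varphi)=0$.

For $i\ge2g-1$, the column $K_{k-i}$ is zero below degree $a_0+2n(i-2g+2)-4$. A higher differential can therefore be nonzero only if $n=1$ and $i=2g-1$. In that case $N_i$ is a shift of $\tilde H_*(J)$, and the target is $H_1(J)\otimes S_{j_0-2}$. By 3.2 and (1.3), this is the image under $d\rho$ of $H_3(J)\otimes yS_{j_0-2}$. So the target is zero at $E^2$. ∎

**Lemma 8.5:** *Let $n=1$, $0\le i\le2g-4$ and $\beta=w_i\otimes y\varphi$. If $d\beta\in\rho(E)+\mathcal V$, then $\varphi=0$.*

*Proof:* Write $d\beta=\rho(\alpha)+\gamma$, with both terms in the column and degree of $d\beta$.

If $i<g-1$, the generic stratum of $Q_{i+1}$ is empty. Then $\alpha=0$ by (8.1), and $\gamma=0$ since the column is not $j_0$. The part of $d\beta$ free of $y$ is $\pm(i+1)w_{i+1}\otimes\varphi$, so $\varphi=0$.

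If $i\ge g-1$, compare generic parts. By (8.1) and (8.3), $\alpha=\partial(\omega^{[l]}\otimes y\varphi)$, where $2\le l<g$. By 3.2 and (1.3), $d\alpha$ is a nonzero multiple of $\omega^{l-1}\partial\varphi\in H_{2l-1}(J)\otimes S$. Since $\gamma$ is a cycle, $\rho(d\alpha)=0$. In this column $\bar\rho$ is induced by $H_*(J)\to H_*(J,K_M-W_{l-1})$, which is injective on $H_{2l-1}$. Hence $\partial\varphi=0$. As $\varphi$ has degree $k-i-1>0$, it is zero. ∎

**Theorem 8.6:** *The kernel of $\iota_*$ in dimension $q_0$ has rank at least $\binom{k+2}{2g-1}$, with equality if $n\ge2$. If $(n,k)\ne(1,2g-1)$, the kernel vanishes in lower dimensions.*

*Proof:* For the lower bound we apply 3.4(b) to $\mathcal V$. Conditions 1 and 2 follow from (8.1). For condition 3, (8.1) lets us change $\beta$ by an element of $\rho(E)$ so that it comes from $\Sigma_i$, with $i\le2g-4$. It then vanishes by (8.2) if $n\ge2$, and by (8.2) and 8.5 if $n=1$.

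Next let $z\in K_j$ be a cycle of degree above $a_0$. By (8.1), $z=\rho(\alpha)+\beta$ with $\beta$ coming from $\Sigma_i$. Then $d\beta=-\rho(d\alpha)$.

If $n\ge2$, then $d\alpha=0$. By (8.2), $\beta$ is zero unless $i$ is $2g-3$ or $2g-2$, and in those cases it has the form $w_i\otimes\eta$. So $\beta=0$ by (8.3).

If $n=1$ and $k\ge2g$, then $\beta=w_i\otimes y\varphi$. For $i<g-1$ it vanishes by 8.5. For $g-1\le i\le 2g-2$, the element $d\alpha$ is free of $y$, so (8.3) gives $\partial\varphi=0$. Since $\varphi$ has degree $k-i-1>0$, again $\beta=0$. Then $d\alpha=0$ by (8.1).

In both cases $z$ is the image of a cycle. By 3.4(a), $\iota_*$ is injective below dimension $q_0$.

Finally let $n\ge2$, and let $z$ be a cycle of degree $a_0$. The map $\bar\rho$ is onto in this degree as well. For $i\le2g-3$ this follows from 2.5, and for $i=2g-2$ it holds because $H_*(K_M-W_1)$ injects into $H_*(J)$. So again $z=\rho(\alpha)+\beta$, with $\beta$ a cycle from $\Sigma_i$. By (8.2) and (8.3), $\beta=0$ unless $i=2g-3$.

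In that case, after subtracting an element of $\mathcal V$, we have $\beta=\sum e_s\otimes y\varphi_s$. The generic part of $d\beta$ then contains the component $\pm\sum\omega e_s\otimes\varphi_s$, so $\beta=0$. Thus $H(K)$ is spanned in degree $a_0$ by $\rho(E)$ and $\mathcal V$, which gives the upper bound. ∎

## §9. The Main Theorem

**Theorem 9.1:** *Let $g,n,k\ge1$, and take rational coefficients.*

*(a) If $M$ is hyperelliptic, then $\iota_*$ fails to be injective exactly when $n=1$ and either $k$ is even with $k\le g$, or $k$ is odd with $g<k<2g$.*

*(b) If $M$ is not hyperelliptic and $k\ge2g-1$, then $\ker\iota_*$ has rank at least $\binom{k+2}{2g-1}$ in dimension $q_0=2n(k-2g+2)+2g-4$, with equality if $n\ge2$. It vanishes below $q_0$ provided $(n,k)\ne(1,2g-1)$.*

*Proof:* In (a), let $n\ge2$. Theorem 5.2 covers odd $k$ and $k\ge2g-1$, and Theorem 6.3 covers the remaining degrees. The case $n=1$ is Theorem 7.2. Part (b) is Theorem 8.6. ∎
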